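\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\widehat{\mathbb R}^2}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Curve conditions for planar $W^{1,1}$-extension]
{Curve conditions for planar $\boldsymbol{W^{1,1}}$-extension:\\
arbitrary domains and higher integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize planar $W^{1,1}$-extension domains by a curve condition, with no assumption on their connectivity. For the homogeneous seminorm, the best extension constant is exactly one plus the best constant in this condition. For every $1\le p<\infty$ we also characterize the bounded simply connected domains from which functions with gradient in $L^p$ extend to functions with gradient in $L^1$. For $p>1$ the corresponding statement for infinitely connected domains is false.
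\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a domain and $1\le p<\infty$. We work with the homogeneous Sobolev space
\[
L^{1,p}(\Omega)=\{u\in L^1_{\rm loc}(\Omega):\nabla u\in L^p(\Omega,\R^2)\}.
\]
We call $\Omega$ a \emph{$(p,1)$-extension domain} if, for some constant $\Lambda$, every $u\in L^{1,p}(\Omega)$ has an extension $U\in L^{1,1}(\R^2)$ with
\[
\|\nabla U\|_{L^1(\R^2)}\le\Lambda\|\nabla u\|_{L^p(\Omega)}.
\]
For $p=1$, the infimum of these constants is denoted by $\Lambda(\Omega)\in[1,\infty]$. A bounded domain is a $W^{1,1}$-extension domain for the usual norm exactly when $\Lambda(\Omega)<\infty$; see \cite{HK}.

Put $K=\R^2\setminus\Omega$. For a rectifiable curve $\gamma$ let
\[
\ell^\circ(\gamma)=\int_\gamma\frac{\chi_K(z)}{\chi_{\R^2\setminus\partial\Omega}(z)}\,ds(z).
\]
This is the length of $\gamma$ outside $\Omega$ if $\HH(\gamma\cap\partial\Omega)=0$, and it is infinite otherwise. For $x,y\in K$, let $d_K(x,y)\in[0,\infty]$ be the infimum of $\ell^\circ(\gamma)$ over the rectifiable curves $\gamma\subset K$ from $x$ to $y$. Koskela, Rajala and Zhang \cite[Theorem 1.1]{KRZ} proved that a bounded simply connected domain is a $W^{1,1}$-extension domain if and only if
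\begin{equation}\label{eq:KRZ}
d_K(x,y)\le C|x-y|\qquad\text{for all }x,y\in K.
\end{equation}
The analogue for $BV$, with ordinary quasiconvexity of $K$, is due to Koskela, Miranda and Shanmugalingam \cite{KMS}.

For general domains, Burago and Maz'ya \cite{BM} expressed the $BV$-extension property and its constant through extensions of sets of finite perimeter. Garc\'ia-Bravo and Rajala \cite{GBR} showed that a bounded domain is a $W^{1,1}$-extension domain if and only if such sets can be extended with no perimeter on $\partial\Omega$. They also singled out the $W^{1,1}$-extension domains among bounded planar $BV$-extension domains by an unrectifiability condition; see \cite{GBR2} for a recent application. These criteria reduce one extension property to another.

Our first result is a curve condition for every planar domain, with the exact constant. We write $\Sph=\R^2\cup\{\infty\}$.

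\begin{thm}\label{thm:main}
Let $\Omega\subset\R^2$ be a domain. Let $C(\Omega)\in[0,\infty]$ be the infimum of the constants $C\ge0$ with the following property. Whenever $\sigma\subset\Sph$ is a continuum with $\HH(\sigma\cap\Omega)<\infty$, any distinct $x,y\in\sigma\cap\R^2$ are joined by a rectifiable arc $\gamma\subset K\cup(\sigma\cap\Omega)$ with
\begin{equation}\label{eq:main}
\ell^\circ(\gamma)\le C\bigl(|x-y|+\HH(\sigma\cap\Omega)\bigr).
\end{equation}
Then $\Lambda(\Omega)=1+C(\Omega)$. In particular, a bounded domain is a $W^{1,1}$-extension domain if and only if $C(\Omega)<\infty$.
\end{thm}

When $K$ has countably many components, finite configurations of points can replace the continua. A \emph{cycle} is a sequence $(x_1,y_1),\dots,(x_m,y_m)$ with $x_i,y_i\in K_i$, where $K_1,\dots,K_m$ are distinct components of $K$; we put $x_{m+1}=x_1$. Collapsing each component of $K$ to a point gives the pseudometric
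\[
d_*(x,y)=\inf\bigl(|x-a_1|+|b_1-a_2|+\dots+|b_k-y|\bigr),
\]
where $k\ge0$ and each pair $a_i,b_i$ lies in one component of $K$.

\begin{thm}\label{thm:cycles}
Let $\Omega\subset\R^2$ be a bounded domain and $0\le C<\infty$. Then $\Lambda(\Omega)\le1+C$ if and only if
\begin{equation}\label{eq:cycle}
\sum_{i=1}^m d_K(x_i,y_i)\le C\sum_{i=1}^m|y_i-x_{i+1}|\qquad\text{for every cycle,}
\end{equation}
and
\begin{equation}\label{eq:dust}
d_*(x,y)\le\HH(\sigma\cap\Omega)\qquad\text{for every continuum $\sigma\subset\Sph$ and }x,y\in\sigma\cap\R^2.
\end{equation}
If $K$ has at most countably many components, then \eqref{eq:dust} always holds.
\end{thm}

For a simply connected domain only $m=1$ occurs, and \eqref{eq:cycle} is \eqref{eq:KRZ}. In general \eqref{eq:dust} cannot be omitted. Removing from a disk a Cantor set of positive length on a short central segment preserves \eqref{eq:cycle} and destroys \eqref{eq:dust}.

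Next we keep simple connectivity and let $p$ vary. Extension with loss of integrability is understood for model domains such as cusps \cite{MP}, but we know of no earlier characterization of simply connected $(p,1)$-extension domains for $p>1$. A \emph{crosscut} of $\Omega$ is a rectifiable arc whose two endpoints lie on $\partial\Omega$ and whose other points lie in $\Omega$.

\begin{thm}\label{thm:p}
Let $\Omega\subset\R^2$ be a bounded simply connected domain, $1\le p<\infty$ and $1/p+1/q=1$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Omega$ is a $(p,1)$-extension domain.
\item There is a nonnegative Borel function $g\in L^q(\Omega)$ such that
\begin{equation}\label{eq:weight}
d_K(x,y)\le\int_\sigma g\,ds
\end{equation}
for every crosscut $\sigma$, where $x,y$ are its endpoints.
\end{enumerate}
If $p<2$, they are also equivalent to
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{2}
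\item The function $\displaystyle\kappa(z)=\sup_{x,y\in K}\frac{d_K(x,y)}{|x-z|+|y-z|}$ belongs to $L^q(\Omega)$.
\end{enumerate}
\end{thm}

Thus \eqref{eq:KRZ} is the $L^\infty$ endpoint of a scale of integrability conditions on one explicit function. This function is modelled on the sharp maximal function in Shvartsman's trace theorem \cite{S}.

Theorems \ref{thm:cycles} and \ref{thm:p} suggest a common generalization. It is false.

\begin{thm}\label{thm:example}
Let $1<p<\infty$ and $1/p+1/q=1$. There is a bounded $(p,1)$-extension domain, with countably many complementary components, for which no nonnegative Borel function $g\in L^q(\Omega)$ satisfies
\begin{equation}\label{eq:weightedcycle}
\sum_{i=1}^m d_K(x_i,y_i)\le\sum_{i=1}^m\int_{\sigma_i}g\,ds
\end{equation}
for all cycles and all crosscuts $\sigma_i$ from $y_i$ to $x_{i+1}$.
\end{thm}

Unlike the operator in \cite{KRZ}, our extensions are not claimed to depend linearly on $u$. We do not determine the best constants in Theorem \ref{thm:p} for $p>1$.

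We end the introduction with an outline of the proofs. Following \cite{BM,GBR}, we extend a function one level set at a time. A level set splits into pieces that each divide $\Omega$ into two domains. Such a piece may have infinitely many components, yet one application of \eqref{eq:main} closes it up to a Jordan curve. For the converse we extend a winding number and extract an arc from the extension. This occupies Sections \ref{sec:suff} and \ref{sec:nec}.

The main difficulty is the necessity in Theorem \ref{thm:p} for $p>1$. The hypothesis concerns one function at a time, whereas $g$ must serve all crosscuts at once. In Section \ref{sec:chords} we show that a single Lipschitz function detects a fifth of the total length of any non-crossing family of boundary pairs. In Section \ref{sec:simply} we apply this to the gaps of the domain along parallel lines. Theorem \ref{thm:example} is proved in Section \ref{sec:example}.

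\section{Preliminaries}

We write $\widehat K=K\cup\{\infty\}$ and $\widetilde\Omega=\R^2\setminus\overline\Omega$. An arc is an injective curve, $\ell$ denotes length, and $M$ is the Hardy--Littlewood maximal operator, applied to zero extensions. We use the coarea formula, the Poincar\'e inequality and compactness in $BV$ freely \cite{EG}.

\subsection{Functions of bounded variation}

For an open set $O$ let $\dot{BV}(O)$ consist of the $w\in L^1_{\rm loc}(O)$ with $|Dw|(O)<\infty$. Let $\cB$ be the space of those $W\in\dot{BV}(\R^2)$ for which the restriction of $|DW|$ to $\partial\Omega$ is absolutely continuous with respect to area. If $W_j\in\cB$ and $\sum_j|DW_j|(\R^2)<\infty$, then $\sum_jW_j$ converges in $L^1_{\rm loc}$ to an element of $\cB$, once each term is normalized to have mean zero on the unit disk. Such adjustments by constants will be left implicit. Define
\[
\tau(w)=\inf\{|DW|(K):W\in\cB,\ W|_\Omega=w\},\qquad w\in\dot{BV}(\Omega).
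\]
The next lemma is the Anzellotti--Giaquinta approximation. We use it as Whitney smoothing is used in \cite{GBR}, since it loses no constant.

\begin{lem}\label{lem:smooth}
Let $w\in\dot{BV}(O)$ and $\eps>0$. There is $v\in C^\infty(O)$ with $\|\nabla v\|_{L^1(O)}\le|Dw|(O)+\eps$ such that the zero extension $h$ of $v-w$ lies in $BV(\R^2)$ and $|Dh|(\R^2\setminus O)=0$. If also $w\in L^{1,p}(O)$, we may require $\|\nabla(v-w)\|_{L^p(O)}\le\eps$.
\end{lem}

\begin{proof}
Take a locally finite partition of unity $\phi_j\in C_c^\infty(O)$, $j\ge1$, and mollifiers $\eta_j$. Put $h_j=\eta_j*(\phi_jw)-\phi_jw$, so that
\[
Dh_j=\eta_j*(\phi_jDw)-\phi_jDw+r_j,\qquad r_j=\eta_j*(w\nabla\phi_j)-w\nabla\phi_j.
\]
Choose $\eta_j$ so that the supports remain compact and locally finite in $O$ and $\|h_j\|_1+\|r_j\|_1\le2^{-j}\eps$. If $w\in L^{1,p}(O)$, require also $\|\nabla h_j\|_p\le2^{-j}\eps$. Then $h=\sum_jh_j$ converges in the norm of $BV(\R^2)$, and $v=w+h=\sum_j\eta_j*(\phi_jw)$ has the stated properties.
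\end{proof}

Taking $O=\widetilde\Omega$, we see that for $u\in L^{1,1}(\Omega)$ the number $\tau(u)$ is the infimum of $\int_K|\nabla U|$ over the extensions $U\in L^{1,1}(\R^2)$. Taking $O=\Omega$, we get $\tau(v)=\tau(w)$. Hence $\Lambda(\Omega)\le1+\lambda$ if and only if
\begin{equation}\label{eq:tau}
\tau(w)\le\lambda|Dw|(\Omega)\qquad\text{for all }w\in\dot{BV}(\Omega),
\end{equation}
and it is enough to check this for smooth $w$.

\begin{lem}\label{lem:levels}
Let $u\in C^\infty(\Omega)\cap L^{1,1}(\Omega)$, and let $a,b$ be nonnegative integrable Borel functions on $\R$. Suppose that for almost every $t$ some $W_t\in\cB$ satisfies
\[
|DW_t|(K)\le a(t),\qquad|D(W_t-\chi_{\{u>t\}})|(\Omega)\le b(t).
\]
Then some $W\in\cB$ satisfies $|DW|(K)\le\int a$ and $|D(W-u)|(\Omega)\le\int b$. In particular, $\tau(u)\le\int a$ if $b=0$.
\end{lem}

\begin{proof}
Normalize $W_t$ to have mean zero on the unit disk. Variation on an open set is lower semicontinuous, and absolute continuity is a Borel condition on measures. So the admissible pairs $(t,W_t)$ form a Borel subset of $\R\times L^1_{\rm loc}(\R^2)$. By the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Ke}, we may take $t\mapsto W_t$ Lebesgue measurable. The coarea formula gives $\int|DW_t|(\R^2)\,dt<\infty$ and $Du=\int D\chi_{\{u>t\}}\,dt$. Hence $W=\int W_t\,dt$ is as required.
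\end{proof}

\subsection{Curves and cuts}

For an oriented rectifiable curve $\gamma$ from $x$ to $y$, let $\cur\gamma$ be the associated $1$-current, regarded as a vector measure. Its boundary is $\delta_y-\delta_x$. We denote by $D^\perp W$ the gradient rotated by a right angle, so that $D^\perp W=\cur\gamma$ when $W$ is the winding number of a closed curve $\gamma$. If $W\in\dot{BV}(\R^2)$ is integer-valued, then $D^\perp W$ is an integral current without boundary. The following is \cite[4.2.25]{F}; see \cite{BDP} for supports that are not compact.

\begin{thm}\label{thm:federer}
Every integral $1$-current $T$ in $\R^2$ with finite mass and finite boundary mass is a countable sum $\sum_j\cur{\gamma_j}$, where each $\gamma_j$ is a rectifiable arc or Jordan curve, $|T|=\sum_j\HH|_{\gamma_j}$, and $|\partial T|=\sum_j|\partial\cur{\gamma_j}|$.
\end{thm}

A \emph{cut} is a smooth one-dimensional submanifold $\Gamma$ of finite length, closed in $\Omega$, such that $\Omega\setminus\Gamma$ has exactly two components, each with relative boundary $\Gamma$. These are its \emph{sides}. A cut need not be connected.

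\begin{lem}\label{lem:cuts}
Let $u\in C^\infty(\Omega)\cap L^{1,1}(\Omega)$. For almost every $t$, the set $\{u=t\}$ is a countable disjoint union of cuts $\Gamma_j$, and $D\chi_{\{u>t\}}=\sum_jD\chi_{B_j}$ in $\Omega$ for suitable sides $B_j$ of $\Gamma_j$.
\end{lem}

\begin{proof}
Almost every $t$ is a regular value whose level set has finite length. Consider the pairs $(A,B')$, where $A$ is a component of $\{u>t\}$ and $B'$ is a component of $\Omega\setminus\overline A$. Each component of $\{u=t\}$ lies between $A$ and $B'$ for exactly one pair, so the sets $\Omega\cap\partial B'$ partition $\{u=t\}$. The set $B=\Omega\setminus\overline{B'}$ is the union of $A$ and the relative closures of the other components of $\Omega\setminus\overline A$. Each of these closures meets $\overline A$, so $B$ is connected. The sets $B$ are the required sides.
\end{proof}

\section{Sufficiency of the curve conditions}\label{sec:suff}

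\subsection{The condition on continua}

Assume \eqref{eq:main}, and let $\Gamma$ be a cut with sides $B,B'$. Choose an open subarc $\alpha\subset\Gamma$ with distinct endpoints $x,y\in\Gamma$. We claim that $x$ and $y$ lie in one component of the compact set $S=\widehat K\cup(\Gamma\setminus\alpha)$.

Otherwise $S$ is a disjoint union of compact sets $S_1\ni x$ and $S_2\ni y$. Fix a point in $B$ and a point in $B'$. Since $B\cup\alpha\cup B'$ is connected, neither $S_1$ nor $S_2$ separates these points, and neither does the arc $\overline\alpha$. Janiszewski's theorem says that if two compact subsets of $\Sph$ have connected intersection and neither separates two given points, then their union does not separate them. Applying it first to $S_1,\overline\alpha$ and then to $S_1\cup\overline\alpha,S_2$, we find that $\widehat K\cup\Gamma$ does not separate $B$ from $B'$. This is false, and the claim follows.

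Apply \eqref{eq:main} to this component. We obtain an arc $\gamma\subset S\cap\R^2$ from $x$ to $y$ with
\[
\ell^\circ(\gamma)\le C\bigl(|x-y|+\HH(\Gamma\setminus\alpha)\bigr)\le C\,\HH(\Gamma).
\]
The rectifiable Jordan curve $J=\gamma\cup\alpha$ misses the connected sets $B$ and $B'$. Points of $\alpha$ have neighbourhoods in $B\cup\alpha\cup B'$, and these meet both components of $\R^2\setminus J$. Thus $J$ separates $B$ from $B'$. The characteristic function $W$ of the component containing $B$ satisfies
\[
W|_\Omega=\chi_B\ \text{ a.e.},\qquad|DW|(\partial\Omega)=0,\qquad|DW|(K)\le C\,\HH(\Gamma).
\]
Sum over the cuts of Lemma \ref{lem:cuts}, and use Lemma \ref{lem:levels} with $a(t)=C\HH(\{u=t\})$ and $b=0$. This proves \eqref{eq:tau} with $\lambda=C$. Hence $\Lambda(\Omega)\le1+C(\Omega)$.

\subsection{The condition on cycles}

Let $\Omega$ be bounded, and assume \eqref{eq:cycle} and \eqref{eq:dust}.

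\begin{lem}\label{lem:approx}
For every cut $\Gamma$ with side $B$ and every $\eps>0$ there is $W\in\cB$ with
\[
|DW|(K)\le(C+\eps)\HH(\Gamma),\qquad|D(W-\chi_B)|(\Omega)\le\eps\HH(\Gamma).
\]
\end{lem}

\begin{proof}
Orient the components $e_i$ of $\Gamma$ so that $D^\perp\chi_B=\sum_i\cur{e_i}$ in $\Omega$. If one of them is a closed curve, it separates the two sides and so equals $\Gamma$; then take its winding number. Otherwise each $e_i$ has an initial and a terminal point in $K$, possibly equal. Given $\eta>0$, choose $k\ge1$ with $\sum_{i>k}\ell(e_i)<\eta$. The set $S=\widehat K\cup\bigcup_{i>k}e_i$ is compact. Regard $e_1,\dots,e_k$ as the edges of a directed graph whose vertices are the components of $S$ containing their endpoints.

At each vertex as many edges begin as end. Indeed, there is a smooth function $\psi$ on $\Sph$, locally constant near $S$, that equals $1$ on this vertex and $0$ on the other vertices. Since $\nabla\psi$ has compact support in $\Omega$, we have $\sum_{i\le k}\int_{e_i}d\psi=\int_\Omega\nabla\psi\cdot D^\perp\chi_B=0$.

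So $e_1$ lies on a simple directed circuit. Let $N$ be the continuum formed by the vertices of this circuit and its edges other than $e_1$. Both endpoints of $e_1$ lie in $N$, and the components of $\Sph\setminus N$ are simply connected. Hence $N\cup e_1$ separates the two banks of $e_1$, and therefore the two sides of $\Gamma$. It follows that $\Gamma\subset N\cup e_1$, so the circuit uses all $k$ edges.

After relabelling cyclically, $e_i$ ends at $a_i\in S_i$ and $e_{i+1}$ begins at $b_i\in S_i$, where the components $S_i$ are distinct. By \eqref{eq:dust},
\[
\sum_{i\le k}d_*(a_i,b_i)\le\sum_{i\le k}\HH(S_i\cap\Omega)<\eta.
\]
Thus there are finitely many oriented segments $s_j$, of total length less than $\eta$, which together with $e_1,\dots,e_k$ form a closed walk on the set of components of $K$. Split this walk into simple circuits and apply \eqref{eq:cycle} to each. We obtain finitely many curves $\gamma_l\subset K$ that complete the circuits to closed curves, with
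\[
\sum_l\ell^\circ(\gamma_l)\le C(\HH(\Gamma)+\eta)+\eta.
\]

The segments might run along $\partial\Omega$. For $0<\theta<1/2$, replace each $s_j$ by the two legs of an isosceles triangle with base $s_j$ and height $\theta\ell(s_j)$. Add the winding numbers of the resulting closed curves, and let $W$ be the average over $\theta$. The averaged length measure of the legs is absolutely continuous and has mass at most $2\eta$. Hence $W\in\cB$,
\[
|DW|(K)\le C\HH(\Gamma)+(C+3)\eta,\qquad|D(W-\chi_B)|(\Omega)\le3\eta.
\]
It remains to take $\eta$ small.
\end{proof}

By Lemmas \ref{lem:approx}, \ref{lem:cuts} and \ref{lem:levels}, for every smooth $w\in\dot{BV}(\Omega)$ and $0<\eps<1$ there is $W\in\cB$ with
\[
|DW|(K)\le(C+\eps)|Dw|(\Omega),\qquad|D(w-W)|(\Omega)\le\eps|Dw|(\Omega).
\]
Lemma \ref{lem:smooth} removes the smoothness assumption. Repeating the construction for the error $w-W|_\Omega$ and summing, we get $\tau(w)\le\frac{C+\eps}{1-\eps}|Dw|(\Omega)$. Thus $\Lambda(\Omega)\le1+C$.

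The last assertion of Theorem \ref{thm:cycles} is elementary. The function $f=d_*(x,\cdot)$ is $1$-Lipschitz and constant on each component of $K$, in particular near $\infty$. So $f(\sigma)\supset[0,f(y)]$. If $f(K)$ is countable, then $f(y)\le\HH(f(\sigma\cap\Omega))\le\HH(\sigma\cap\Omega)$.

\subsection{The weighted condition}

We prove (3)$\Rightarrow$(2)$\Rightarrow$(1) in Theorem \ref{thm:p}.

Assume (2). By Lemma \ref{lem:smooth} it suffices to extend a smooth $u\in L^{1,p}(\Omega)$. For almost every $t$, the closure of each component $e$ of $\{u=t\}$ is a closed curve or a crosscut, and $\int_eg\,ds<\infty$. Orient $e$ as part of the boundary of $\{u>t\}$. If it is a crosscut, close it by a curve $\gamma_e\subset K$ with $\ell^\circ(\gamma_e)\le\int_e(1+g)\,ds$. Let $W_t$ be the sum of the winding numbers. Lemma \ref{lem:levels} and the coarea formula give
\[
\tau(u)\le\int_\Omega(1+g)|\nabla u|\le\|1+g\|_{L^q(\Omega)}\|\nabla u\|_{L^p(\Omega)},
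\]
which is (1).

Assume (3), and note that $\kappa$ is lower semicontinuous. Let $\sigma$ be a crosscut from $x$ to $y$ with $\int_\sigma\kappa\,ds<\infty$, and let $\pi(z)$ denote a point of $K$ nearest to $z$. Suppose that a subarc $\sigma'$ starts at $z\in\Omega$ and has length $\frac12\dist(z,K)$. For $z',\zeta\in\sigma'$ we have $|\zeta-\pi(z)|+|\zeta-\pi(z')|\le7\ell(\sigma')$, and so
\[
d_K(\pi(z),\pi(z'))\le7\int_{\sigma'}\kappa\,ds.
\]
Using consecutive subarcs of this kind, we get $d_K(\pi(z),\pi(z'))\le7\int_\sigma\kappa\,ds$ for all $z,z'\in\sigma\cap\Omega$. Parametrize $\sigma$ by arc length from $x$. Then $d_K(x,\pi(\sigma(s)))\le2s\,\kappa(\sigma(s))$, and by integrability the right side has lower limit zero as $s\to0$. The same holds at $y$. Hence (2) holds with $g=7\kappa$.

\section{Necessity for arbitrary domains}\label{sec:nec}

In this section $\lambda=\Lambda(\Omega)-1<\infty$.

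First, $|\partial\Omega|=0$, by the measure density argument of \cite{HKT}. Indeed, let $z\in\partial\Omega$ and $m(r)=|\Omega\cap B(z,r)|$. Extend the radial cutoff between $B(z,r)$ and $B(z,r+h)$, apply the Sobolev inequality $\inf_c\|U-c\|_2\lesssim\|\nabla U\|_1$, and let $h\to0$. This gives $m(r)^{1/2}\lesssim m'(r)$ for almost every small $r$. So $m(r)\gtrsim r^2$, and $z$ is not a density point of $\partial\Omega$.

Call a broken line $\beta$ \emph{good} if $\HH(\beta\cap\partial\Omega)=0$. By Fubini's theorem, for any $x,y$ the broken line $[y,z]\cup[z,x]$ is good for almost every $z$.

\begin{lem}\label{lem:current}
For $1\le i\le m$, let $\sigma_i\subset\Sph$ be a continuum with $\HH(\sigma_i\cap\Omega)<\infty$, let $x_i,y_i\in\sigma_i\cap\R^2$, and let $\beta_i$ be a good broken line from $y_i$ to $x_{i+1}$, where $x_{m+1}=x_1$. For every $\eps>0$ there is an integral current $T$ of finite mass, supported in $K\cup\bigcup_i\sigma_i$, such that $\partial T=\sum_i(\delta_{y_i}-\delta_{x_i})$, $|T|(\partial\Omega)=0$, and
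\begin{equation}\label{eq:current}
\Bigl|T+\sum_i\cur{\beta_i}\Bigr|(K)\le\lambda\sum_i\bigl(\HH(\sigma_i\cap\Omega)+\ell(\beta_i\cap\Omega)\bigr)+\eps.
\end{equation}
\end{lem}

\begin{proof}
Exhaust $\Omega$ by increasing smooth domains $\Omega_n\Subset\Omega$. The set $\Sph\setminus\Omega_n$ is a finite union of disjoint closed topological disks. The union of $\sigma_i\cap\overline\Omega_n$ with the boundaries of those disks that meet $\sigma_i$ is a continuum of finite length, so any two of its points are joined by a rectifiable arc in it. Adding segments inside the disks if needed, we find a rectifiable curve $\sigma_{i,n}\subset\R^2$ from $x_i$ to $y_i$ with $|\cur{\sigma_{i,n}}|\le\HH|_{\sigma_i}$ in $\Omega_n$.

Let $w_n$ be the winding number of the closed curve formed by the $\sigma_{i,n}$ and the $\beta_i$. After subtracting integer constants, a subsequence converges in $L^1_{\rm loc}(\Omega)$ to an integer-valued $w$ with
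\[
\Bigl|D^\perp w-\sum_i\cur{\beta_i}\Bigr|\le\sum_i\HH|_{\sigma_i}\qquad\text{in }\Omega.
\]
By \eqref{eq:tau}, $w$ has an extension $W\in\cB$ for which $|DW|(K)$ is at most the right side of \eqref{eq:current}. Since $|\partial\Omega|=0$, we have $|DW|(\partial\Omega)=0$. By the coarea formula there is $t\in(0,1)$ such that $W'=\lfloor W+t\rfloor$ satisfies $|DW'|(K)\le|DW|(K)$ and $|DW'|(\partial\Omega)=0$. As $W'=w$ in $\Omega$, we may take $T=D^\perp W'-\sum_i\cur{\beta_i}$.
\end{proof}

\begin{lem}\label{lem:one}
If $\widetilde\Omega\ne\emptyset$, then $\lambda\ge1$.
\end{lem}

\begin{proof}
Suppose that $\lambda<1$, and let $K_0$ be a component of $K$ with interior points. For distinct $x,y\in K_0$, apply Lemma \ref{lem:current} with $m=1$ and with $\sigma_1$ the closure of $K_0$ in $\Sph$. Theorem \ref{thm:federer} gives an arc in $K_0$ from $x$ to $y$ of length at most $|T|(K_0)\le\ell(\beta_1)+\eps$. This can be arbitrarily close to $|x-y|$, so the closed set $K_0$ is convex.

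Now let $x$ be a point where $\partial K_0$ has a tangent, and let $y\to x$ along $\partial K_0$. We can choose a good $\beta_1$ that meets $K_0$ only at its endpoints and has length $(1+o(1))|x-y|$. Then \eqref{eq:current} gives $|x-y|\le|T|(K_0)\le\lambda\ell(\beta_1)+\eps$ for every $\eps>0$, a contradiction.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:main} and \ref{thm:cycles}]
Sufficiency was proved in Section \ref{sec:suff}. If $\widetilde\Omega=\emptyset$, good broken lines have no length in $K$. Otherwise $\lambda\ge1$. In both cases \eqref{eq:current} yields
\begin{equation}\label{eq:mass}
|T|(K)\le\lambda\sum_i\bigl(\HH(\sigma_i\cap\Omega)+\ell(\beta_i)\bigr)+\eps,
\end{equation}
and $\ell(\beta_i)$ may be taken arbitrarily close to $|y_i-x_{i+1}|$.

For $m=1$, Theorem \ref{thm:federer} provides an arc $\gamma\subset K\cup(\sigma_1\cap\Omega)$ from $x_1$ to $y_1$ with $\ell^\circ(\gamma)\le|T|(K)$. So \eqref{eq:main} holds for every $C>\lambda$, and Theorem \ref{thm:main} follows.

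Let $\Omega$ be bounded. Given a cycle, let $\sigma_i$ be the closure of $K_i$ in $\Sph$. Then $T$ is supported in $K$. Whenever $x_i\ne y_i$, an arc in the decomposition of $T$ starts at $x_i$. It stays in $K_i$ and hence ends at $y_i$. Thus \eqref{eq:mass} implies \eqref{eq:cycle} with $C=\lambda$.

Finally, let $\sigma,x,y$ be as in \eqref{eq:dust}, with $x\ne y$ and $\HH(\sigma\cap\Omega)<\infty$, and take the arc $\gamma$ from \eqref{eq:main}. The function $d_*(x,\cdot)$ is $1$-Lipschitz and locally constant in $\widetilde\Omega$, and $\HH(\gamma\cap\partial\Omega)=0$. Therefore $d_*(x,y)\le\HH(\gamma\cap\Omega)\le\HH(\sigma\cap\Omega)$.
\end{proof}

\section{Non-crossing chords and Lipschitz functions}\label{sec:chords}

Let $Z$ be a finite subset of a circle. A pseudometric $d$ on $Z$ satisfies the \emph{quadrangle inequality} of Kalmanson \cite{Ka} if
\begin{equation}\label{eq:quad}
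d(a,c)+d(b,e)\ge\max\{d(a,b)+d(c,e),\ d(b,c)+d(e,a)\}
\end{equation}
whenever $a,b,c,e$ are in cyclic order. Two chords \emph{cross} if their four endpoints are distinct and alternate.

\begin{lem}\label{lem:chords}
Let $d$ satisfy \eqref{eq:quad}, and let $\mathcal L$ be a family of pairwise non-crossing chords $ab$ of $Z$, with weights $\omega_{ab}\ge0$. There is a $1$-Lipschitz function $v\colon(Z,d)\to\R$ with
\[
\sum_{ab\in\mathcal L}\omega_{ab}\,d(a,b)\le5\sum_{ab\in\mathcal L}\omega_{ab}|v(a)-v(b)|.
\]
\end{lem}

For unrestricted families of pairs such estimates fail even in metric trees, as Stolyarov and Tyulenev showed \cite{ST}. The first step below uses the classical construction of normal curves.

\begin{proof}
We may assume $\#Z\ge3$. The assumptions on $d$ are finitely many homogeneous linear inequalities with integer coefficients, and the conclusion passes to limits. By approximation and scaling, we may assume that $d$ takes even integer values.

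\smallskip\noindent\textbf{Step 1: Reduction to disjoint arcs.}
Complete $\mathcal L$ to a triangulation $\mathcal T$ of the polygon with vertex set $Z$. Mark $d(a,b)$ interior points on each edge $ab$. In a triangle $abc$, join the marked points by disjoint arcs, with $\frac12(d(a,b)+d(a,c)-d(b,c))$ arcs cutting off $a$, and likewise for $b$ and $c$. The dual graph of $\mathcal T$ is a tree. Hence these pieces form a family $\mathcal A$ of disjoint arcs with endpoints on the boundary of the polygon, each meeting any edge at most once.

Let $d'(a,b)$ be the number of arcs of $\mathcal A$ separating $a$ from $b$. Then $d'=d$ on the edges of $\mathcal T$. Moreover, $d'$ satisfies \eqref{eq:quad} with equality. Indeed, an arc separating one of the four points from the others contributes $1$ to each of the three sums. An arc separating two from two contributes $2$ to the left side and to one sum on the right, and disjoint arcs cannot realize both $ab|ce$ and $bc|ea$.

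We claim that $d'(a,c)\le d(a,c)$ for all $a,c$, and argue by induction on the number of edges of $\mathcal T$ crossing $ac$. If there are none, $ac$ is an edge. Otherwise let $be$ be one of them. An edge crossing a side of the quadrilateral $abce$ does not cross $be$, so it crosses $ac$. Thus each side is crossed by fewer edges than $ac$, and
\[
d'(a,c)=\max\{d'(a,b)+d'(c,e),\ d'(b,c)+d'(e,a)\}-d(b,e)\le d(a,c).
\]

\smallskip\noindent\textbf{Step 2: Classes of chords.}
Cut the boundary of the polygon at an unmarked point outside $Z$, and regard it as an interval. The arcs of $\mathcal A$ become intervals, any two nested or disjoint, with endpoints outside $Z$. For a chord $I=[a,b]\in\mathcal L$ with $a<b$, let
\[
L(I)=\{\alpha\in\mathcal A:a\in\alpha,\ b\notin\alpha\},\qquad
R(I)=\{\alpha\in\mathcal A:b\in\alpha,\ a\notin\alpha\}.
\]
If both are nonempty, their largest members $l$ and $r$ are disjoint, and we call $c=(l,r)$ the \emph{class} of $I$. Let $L_c$ and $R_c$ be the unions of the sets $L(I)$ and $R(I)$, respectively, over the chords of class $c$. Then $L_c\cap R_c=\emptyset$.

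Call $(l,r)$ \emph{left-blocked} if some $[a',b']\in\mathcal L$ has $a'\in l$ and $b'>\max r$. Call it \emph{right-blocked} if some $[a'',b'']\in\mathcal L$ has $a''<\min l$ and $b''\in r$. No class is both, since then $a''<a'<b''<b'$.

Suppose that $I=[a,b]$ and $I'=[a',b']$ have different classes and $\alpha\in L(I)\cap L(I')$. Both chords contain the right endpoint of $\alpha$ in their interiors, so they are nested, say $I\subset I'$. Let $(l,r)$ be the class of $I$. Then $a'\in\alpha\subset l$. Any member of $\mathcal A$ that strictly contains one of $l,r$ contains both, so $b'\in r$ would force $I'$ to have class $(l,r)$. Therefore $b'>\max r$, and $(l,r)$ is left-blocked.

Consequently the sets $L_c$, for classes that are not left-blocked, are pairwise disjoint. By symmetry, so are the sets $R_c$ for classes that are not right-blocked.

\smallskip\noindent\textbf{Step 3: Random signs.}
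For any $s\colon\mathcal A\to[-1,1]$, the function $v_s=\sum_\alpha s(\alpha)\chi_\alpha$ is $1$-Lipschitz for $d'$, and hence for $d$. Let $v_0$ correspond to $s=1$. Define $v_L$ by letting $s$ equal an independent random sign $\epsilon_c$ on $L_c$ for each class that is not left-blocked, and zero elsewhere. Define $v_R$ symmetrically.

If the class $c$ of $I=[a,b]$ is not left-blocked, then $v_L(a)-v_L(b)$ equals $\epsilon_c\#L(I)$ plus a term independent of $\epsilon_c$. So $\mathbb E|v_L(a)-v_L(b)|\ge\#L(I)$. The symmetric estimate holds if $c$ is not right-blocked. For every $I\in\mathcal L$, with or without a class, we conclude that
\begin{align*}
d(a,b)&=\bigl|\#L(I)-\#R(I)\bigr|+2\min\{\#L(I),\#R(I)\}\\
&\le|v_0(a)-v_0(b)|+2\,\mathbb E|v_L(a)-v_L(b)|+2\,\mathbb E|v_R(a)-v_R(b)|.
\end{align*}
Multiply by $\omega_{ab}$, sum, and choose the best of the finitely many functions involved.
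\end{proof}

\section{Necessity for simply connected domains}\label{sec:simply}

Let $\Omega$ be a bounded simply connected $(p,1)$-extension domain. If $p=1$, then \eqref{eq:KRZ} holds by Theorem \ref{thm:cycles}, and (2) and (3) of Theorem \ref{thm:p} follow at once. We therefore assume $1<p<\infty$. Implicit constants may depend on $\Omega$ and $p$.

\subsection{Moving curves off the boundary}

The test function in the next proof is adapted from \cite[Section 6]{KRZ}.

\begin{lem}\label{lem:push}
If a rectifiable curve $\gamma\subset K$ joins $x$ to $y$, then $d_K(x,y)\lesssim\ell(\gamma)$.
\end{lem}

\begin{proof}
We may assume that $\gamma$ is an arc. By the Schoenflies theorem, some homeomorphism $h$ of the plane maps the real interval $[0,1]$ onto $\gamma$. Call $t\in(0,1)$ \emph{free} if $h$ maps some open upper or lower half-disk centred at $t$ into $K$, and hence into $\widetilde\Omega$. The free points form an open set.

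Fix $t_0\in(0,1)$ and a disk $\Delta$ centred at $t_0$ with $\Delta\cap\R\subset(0,1)$. Let $\Delta^\pm$ be its open halves. Choose $\phi\in C_c^\infty(h(\Delta))$ equal to $1$ near $h(t_0)$. The restriction of $\phi\chi_{h(\Delta^+)}$ to $\Omega$ is smooth with bounded gradient, so it has an extension $U\in L^{1,1}(\R^2)$.

If $t$ is near $t_0$ and not free, then both sets $\Omega\cap h(\Delta^\pm)$ accumulate at $z=h(t)$. Since $\Omega$ is connected and misses $\gamma$, both meet every small circle about $z$. On almost every such circle, $U$ is absolutely continuous and takes the values $0$ and $1$. Hence $\int_{B(z,s)}|\nabla U|\ge s$ for all small $s$. As $\nabla U\in L^1$, the points with this property form an $\HH$-null set \cite[Section 2.4.3]{EG}. Thus the images of the free points have full length in $\gamma$.

Write the free set as a countable union of non-overlapping closed intervals, each the diameter of a half-disk mapped into $\widetilde\Omega$. Replace the corresponding subarcs of $\gamma$ by the hyperbolic geodesics, with the same endpoints, in the images of these half-disks. By the Gehring--Hayman theorem \cite{GH}, a geodesic of a Jordan domain is at most an absolute constant times longer than a boundary arc with the same endpoints. The new curve lies in $K$, has length $\lesssim\ell(\gamma)$, and meets $\partial\Omega$ in an $\HH$-null set.
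\end{proof}

\subsection{Variation along lines}

If $u$ is continuous on an open set $O$ and $L$ is a line, let $\Var(u;O\cap L)$ be the supremum of $\sum_j|u(z_{j+1})-u(z_j)|$ over the finite monotone sequences in $O\cap L$. It includes the changes of $u$ between different components of $O\cap L$. Put
\[
\cV(u;O)=\int_\R\Var\bigl(u;O\cap(\R\times\{t\})\bigr)\,dt+\int_\R\Var\bigl(u;O\cap(\{t\}\times\R)\bigr)\,dt.
\]
Both integrands are lower semicontinuous.

We make the complement compact by an inversion. Assume $\overline B(0,4r)\subset\Omega$, let $\iota(z)=z/|z|^2$, and set
\[
K'=\iota(\widehat K),\qquad D=B(0,1/r),\qquad G=D\setminus K'.
\]
The map $\iota$ is bi-Lipschitz from $G$ onto $\Omega\setminus\overline B(0,r)$. Given $v\in L^{1,p}(G)$, extend $v\circ\iota$ first into $B(0,r)$ and then to the plane, and invert again. This gives an extension $V\in W^{1,1}_{\rm loc}(D\setminus\{0\})$ of $v$ with
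\begin{equation}\label{eq:inverted}
\|\nabla V\|_{L^1(D)}\lesssim\|\nabla v\|_{L^p(G)}.
\end{equation}

\begin{lem}\label{lem:lines}
There is a nonnegative $g_0\in L^q(G)$ such that $\cV(u;G)\le\int_Gg_0\rho$ whenever $u$ is locally Lipschitz in $G$, $0\le\rho\in C(\overline D)$, and $|\nabla u|\le\rho$ almost everywhere.
\end{lem}

\begin{proof}
We may assume $\rho>0$. It suffices to prove that, for finitely many locally Lipschitz functions $u_i$,
\begin{equation}\label{eq:vector}
\sum_i|\nabla u_i|\le\rho\quad\Longrightarrow\quad\sum_i\cV(u_i;G)\lesssim\|\rho\|_{L^p(G)},
\end{equation}
with a constant independent of their number. Indeed, consider the positive $\rho\in C(\overline D)$ that majorize $\sum_i|\nabla u_i|$ for some finite family with $\sum_i\cV(u_i;G)\ge1$. They form a convex set, which by \eqref{eq:vector} misses a ball about the origin of $L^p(G)$. By the Hahn--Banach theorem, some $g_0\in L^q(G)$ has $\int g_0\rho\ge1$ on this set. Replace $g_0$ by $|g_0|$ and use homogeneity.

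We prove \eqref{eq:vector} for the horizontal lines $L_t=\R\times\{t\}$. Vertical lines are treated in the same way.

\smallskip\noindent\textbf{Step 1: Gaps.}
Exhaust $G$ by increasing domains $G_n\Subset G$. Let $O_n$ be the union, over all $t$, of the components of $G\cap L_t$ that meet $G_n$. It is a domain. These components have length at least $\dist(G_n,\partial G)$, so their number on a line is bounded. A \emph{gap} is the closed segment between two consecutive ones. Its endpoints lie in $K'$, it misses $O_n$, and distinct gaps are disjoint.

A function with bounded gradient has limits at the two ends of a gap, taken along the adjacent intervals. By \eqref{eq:inverted}, on almost every line the $u_i$ have no jump across gaps consisting of one point. We discard these gaps and the exceptional lines. Let $[v]_j(t)$ denote the absolute jump of $v$ across the $j$th remaining gap on $L_t$. Then
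\[
\Var(u_i;O_n\cap L_t)\le\int_{G\cap L_t}|\nabla u_i|\,ds+\sum_j[u_i]_j(t)
\]
for almost every $t$, and the left side increases to $\Var(u_i;G\cap L_t)$. So it is enough to show, uniformly in $n$, that
\begin{equation}\label{eq:jumps}
\sum_i\int\sum_j[u_i]_j(t)\,dt\lesssim\|\rho\|_{L^p(G)}.
\end{equation}

\smallskip\noindent\textbf{Step 2: Gaps do not cross.}
Let $d_\rho$ be the path metric of $G$ with length element $\rho\,ds$. Each end of a gap determines a point of the completion of $(G,d_\rho)$. Take finitely many gaps, let $Z$ be the set of their ends, and map $\Sph\setminus K'$ conformally onto the unit disk. The image of a curve that ends at a boundary point ends at a point of the circle, and distinct endpoints give distinct points \cite[Proposition 2.14]{P}. In this way $Z$ becomes a subset of the circle. Two paths in $G$ that join alternating pairs of ends must meet. Exchanging their tails shows that $d_\rho$ satisfies \eqref{eq:quad} on $Z$.

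The chords given by the gaps do not cross. To see this, join the ends of one gap by an open polygonal arc $\alpha\subset O_n$ that begins and ends along the adjacent intervals. Together with the gap it forms a Jordan curve $J$ with $J\cap O_n=\alpha$. Every component of $O_n\setminus\alpha$ adjoins one of the two banks of $\alpha$, so there is exactly one on each side of $J$. Any other gap misses $J$. Its ends therefore belong to the same component and can be joined in $O_n\setminus\alpha$. Hence the two pairs do not alternate.

\smallskip\noindent\textbf{Step 3: Discretization.}
Let $0<\eta<\dist(G_n,\partial G)$. For each end, mark the point at distance $\eta$ from it on the adjacent interval. The marked points are Borel functions of $t$. Partition the bounded set of those $t$ that have a gap into countably many Borel sets $Y_m$, on each of which the number of gaps is constant and each marked point stays in a fixed disk contained in $G$ of diameter at most $\eta$. Pick $t_m\in Y_m$. If $|\nabla v|\le\rho$, then
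\begin{equation}\label{eq:freeze}
\bigl|[v]_j(t)-[v]_j(t_m)\bigr|\le6\eta\max\rho\qquad(t\in Y_m).
\end{equation}
Let $a_{mj},b_{mj}$ be the ends of the $j$th gap on $L_{t_m}$. Since $\sum_i[u_i]_j(t_m)\le d_\rho(a_{mj},b_{mj})$, the left side of \eqref{eq:jumps} is at most
\[
\sum_m|Y_m|\sum_jd_\rho(a_{mj},b_{mj})+O(\eta).
\]
Restrict this sum to finitely many $m$. By Step 2, Lemma \ref{lem:chords} applies with weights $|Y_m|$. Extend the resulting function to a $1$-Lipschitz function $v$ on the completion of $(G,d_\rho)$, so that $|\nabla v|\le\rho$ in $G$. Its extension $V$ is absolutely continuous on almost every line. By \eqref{eq:freeze}, the restricted sum is thus at most
\[
5\int\sum_j[v]_j(t)\,dt+O(\eta)\le5\|\nabla V\|_{L^1(D)}+O(\eta).
\]
The errors do not depend on the finite set of indices. Use \eqref{eq:inverted}, exhaust the indices, and let $\eta\to0$. This proves \eqref{eq:jumps}.
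\end{proof}

\subsection{From lines to curves}

The following lemma is related to the description of simple rectilinear polygons by a horizontal and a vertical tree \cite{BCE}.

\begin{lem}\label{lem:lattice}
Let $A,B\subset\R^2$ be disjoint domains such that $\R^2\setminus B$ is bounded. There is a bounded measurable set $F$ with $A\subset F\subset\R^2\setminus B$ and
\[
|D\chi_F|(\R^2)\le\cV(\chi_A;A\cup B).
\]
\end{lem}

\begin{proof}
Assume that the right side is finite. Take a continuum $A^*\subset A$ and a closed connected set $B^*\subset B$ with bounded complement. By averaging over translations, for any $\delta>0$ there is a square grid of mesh $\delta$ with
\begin{equation}\label{eq:grid}
\delta\sum_{\text{grid lines }L}\Var(\chi_A;(A\cup B)\cap L)\le\cV(\chi_A;A\cup B).
\end{equation}
Let $A_\delta$ and $B_\delta$ be the sets of vertices of the closed grid squares that meet $A^*$ and $B^*$, respectively. They are connected in the grid, and for small $\delta$ they lie in $A$ and $B$.

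Among the sets of vertices containing $A_\delta$ and missing $B_\delta$, choose $E$ with the fewest boundary edges. Both $E$ and its complement $E^c$ are connected, since otherwise a whole component could be moved to the other set. Call a maximal block of consecutive vertices of $E$, or of $E^c$, on a grid line a \emph{run}. We claim that every run of $E$ meets $A_\delta$ and every run of $E^c$ meets $B_\delta$.

Suppose that a run $R$ of $E$, say horizontal, misses $A_\delta$. Join the two vertices next to its ends by a simple path in $E^c$. This gives a Jordan curve $J$ in the grid with $J\cap E=R$. Let $O$ be the component of $\R^2\setminus J$ containing $A_\delta$, and assume by symmetry that $O$ adjoins $R$ from above. Replace $E$ by $E\cap O$. The only new boundary edges go upwards from $R$. From each vertex of $R$, walk downwards until first leaving $E$. This walk does not enter $O$, so its last edge is a boundary edge that has disappeared. So have the two horizontal edges at the ends of $R$. This contradicts minimality.

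Infinite runs of $E^c$ meet $B_\delta$. For a finite run the same argument applies with the roles exchanged. Now $O\supset B_\delta$ is unbounded, so the walks start in the bounded component and leave $E^c$ at the latest when they reach $J$. The claim follows.

The number of boundary edges on a grid line is therefore at most the variation of $\chi_A$ on it. By \eqref{eq:grid}, the union of the squares of side $\delta$ centred at the points of $E$ has perimeter at most $\cV(\chi_A;A\cup B)$. Up to a null set, it contains $A^*$ and misses $B^*$. Let $A^*$ and $B^*$ exhaust $A$ and $B$, apply compactness in $BV$, and adjust the limit on a null set.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
It remains to derive (2) and (3) from (1).

Let $\sigma\subset D$ be a crosscut of $\Sph\setminus K'$. It divides $\R^2\setminus K'$ into a bounded domain $A$ and a domain $B\supset\R^2\setminus D$. The functions
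\[
u_\eps=\chi_A\min\{1,\dist(\cdot,\sigma)/\eps\}
\]
are locally Lipschitz in $G$ and tend to $\chi_A$. We can majorize $|\nabla u_\eps|$ by a continuous $\rho\le1/\eps$ that vanishes outside the $2\eps$-neighbourhood of $\sigma$. For small $\eps$ we then have $\rho(z)\le\eps^{-2}\HH(\sigma\cap B(z,3\eps))$. Fatou's lemma, Lemma \ref{lem:lines} and Fubini's theorem give
\[
\cV(\chi_A;A\cup B)\le\liminf_{\eps\to0}\cV(u_\eps;G)\le9\pi\int_\sigma Mg_0\,ds.
\]
Suppose that the last integral is finite, and take $F$ from Lemma \ref{lem:lattice}. The current $D^\perp\chi_F$ is supported in $K'\cup\sigma$. It is not supported in $K'$, because $\chi_F$ is not constant on the connected set $\R^2\setminus K'$. So one of the Jordan curves in its decomposition meets $\sigma\setminus K'$. That curve must contain all of $\sigma$, and the rest of it is an arc in $K'$ joining the endpoints of $\sigma$, of length at most $9\pi\int_\sigma Mg_0\,ds$.

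The origin is an interior point of $K'$. Reroute this arc around a fixed small disk about the origin, apply $\iota$, and use Lemma \ref{lem:push}. We obtain \eqref{eq:weight} for all crosscuts of $\Omega$ that miss $\overline B(0,r)$. The weight $g_1$ is a constant multiple of $(Mg_0)\circ\iota$ outside $B(0,r)$, and zero inside. It belongs to $L^q(\Omega)$, since $q>1$.

Choose $r'\in(2r,3r)$ with $c=\int_{\partial B(0,r')}g_1\,ds<\infty$. A crosscut meeting $B(0,r')$ has length at least $r$. Replacing the part between its first and last points on $\partial B(0,r')$ by a circular arc adds at most $c$ to the integral of $g_1$. Hence $g=g_1+c/r$ satisfies \eqref{eq:weight} for all crosscuts. This is (2).

Now let $p<2$, fix $2<s<q$, and extend $g$ by zero. Let $z\in\Omega$, let $x,y\in K$ be distinct, and put $R=|x-z|+|y-z|$. For almost every $w\in B(z,R)$ the broken line $\beta=[x,w]\cup[w,y]$ is an arc. Using (2), replace each component of $\beta\cap\Omega$ by a curve in $K$. Lemma \ref{lem:push} gives $d_K(x,y)\lesssim\int_\beta(1+g)\,ds$. Averaging over $w$ and applying H\"older's inequality, we get
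\[
d_K(x,y)\lesssim\int_{B(z,R)}\Bigl(\frac{1+g(\zeta)}{|\zeta-x|}+\frac{1+g(\zeta)}{|\zeta-y|}\Bigr)\,d\zeta
\lesssim R\bigl(1+M(g^s)(z)^{1/s}\bigr).
\]
Since $q/s>1$, the maximal theorem shows that $\kappa\in L^q(\Omega)$.
\end{proof}

\section{A counterexample of infinite connectivity}\label{sec:example}

We model the domain on diamond graphs. The random cuts below are familiar from embeddings of these graphs into $\ell_1$ \cite{GNRS}, and the martingale argument is also standard. For a related obstruction in Laakso spaces, see \cite{ST}.

\subsection{Diamond graphs}

Let $\mathcal G_0$ be one edge from $s$ to $t$. To obtain $\mathcal G_{j+1}$, replace each edge $vv'$ of $\mathcal G_j$ by two paths $vav'$ and $vbv'$, and call $ab$ a \emph{diagonal of level $j$}. There are $4^j$ such diagonals. For a function $m$ on the vertices of $\mathcal G_n$, set
\[
\mathcal D(m)=\sum_{j<n}2^{-j}\sum_{ab\text{ of level }j}|m_a-m_b|,\qquad
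\mathcal E(m)=\Bigl(4^{-n}\sum_{vv'\in\mathcal G_n}|2^n(m_v-m_{v'})|^p\Bigr)^{1/p}.
\]
Along a uniformly random nested sequence of oriented edges $vv'\in\mathcal G_j$, the slopes $X_j=2^j(m_{v'}-m_v)$ form a martingale. The level $j$ term of $\mathcal D(m)$ is at most $\mathbb E|X_{j+1}-X_j|$, and $\|X_n\|_p=\mathcal E(m)$. The Cauchy--Schwarz inequality and Burkholder's inequality $\|(\sum_j|X_{j+1}-X_j|^2)^{1/2}\|_p\le C_p\|X_n\|_p$ from \cite{Bu} give
\begin{equation}\label{eq:diamond}
\mathcal D(m)\le C_p\sqrt n\,\mathcal E(m).
\end{equation}

Define also a random function $\xi$ with $\xi_s=0$ and $\xi_t=1$. When $vv'$ is replaced, let $a$ and $b$ independently copy the value at $v$ or at $v'$, with equal probabilities. The values of $\xi$ differ across an edge of $\mathcal G_j$ with probability $2^{-j}$, and across a diagonal of level $j$ with probability $2^{-j-1}$. So $\mathbb E\,\mathcal D(\xi)=n/2$.

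\subsection{Chambers and doors}

The graph $\mathcal G_n$ together with its diagonals is planar. Complete it to a straight-line triangulation inside a square $Q$, with $s$ on the outer face. Give each vertex its barycentric star as a cell, and add the outer region to the cell of $s$. Any two vertices forming an edge or a diagonal now have cells sharing a segment.

For large $L$ and each diagonal of level $j$, replace a short part of the common segment by a polygonal zigzag of length $L2^{-j}$. The other interfaces have total length at most $C_n$. Here and below $C_n$ depends only on $n$ and $p$.

Remove a thin closed polygonal neighbourhood of the interfaces, which away from the corners consists of walls of thickness $\delta\le1$. Take $\delta$ so small that the remainder $P_v$ of each cell is a Lipschitz domain, and straight walls cover at least half the length of every zigzag. For each edge $e=vv'$ of $\mathcal G_n$, open a rectangular door $N_e$ of width $w$ and length $\delta$ through the wall between $P_v$ and $P_{v'}$. Let $H\Subset Q$ be the remaining union of closed polygons. Then $Q\setminus H$ is connected. Put
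\[
\Theta=2^n\delta\,(4^n\delta w)^{-1/p}.
\]

\begin{lem}\label{lem:block}
If $L$ is large in terms of $n,p$, and then $w$ is small enough, every $u\in L^{1,p}(Q\setminus H)$ has an extension $U\in L^{1,1}(Q)$ with
\[
\int_H|\nabla U|\le C_p'L\sqrt n\,\Theta\,\|\nabla u\|_{L^p(Q\setminus H)}.
\]
If $\Omega\cap Q=Q\setminus H$ and $g$ satisfies \eqref{eq:weightedcycle}, then $\|g\|_{L^q(Q\setminus H)}\ge Ln\Theta/4$.
\end{lem}

\begin{proof}
Normalize $\|\nabla u\|_p=1$, and let $m_v$ be the mean of $u$ over $P_v$. The trace of $u-m_v$ is bounded in $L^\nu(\partial P_v)$ for some $\nu>p$, uniformly in $w$. So the mean of $u$ over the mouth of a door at $P_v$ differs from $m_v$ by $O(w^{-1/\nu})=o(\Theta)$ as $w\to0$. The means over the cross-sections of $N_e$ vary by at most
\[
w^{-1}\int_{N_e}|\nabla u|\le\delta(\delta w)^{-1/p}\|\nabla u\|_{L^p(N_e)}.
\]
Hence $\mathcal E(m)\le2\Theta$ for small $w$, and $|m_v-m_{v'}|\le C_n\Theta$ for all $v,v'$.

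Extend $u$ to a $BV$ function $W$ by giving it the value $m_v$ on the part of $H$ in the cell of $v$. The jumps along the zigzags contribute $L\mathcal D(m)$ to $|DW|(H)$, and those along the other interfaces at most $C_n\Theta$. The jumps along the sets $\partial P_v\cap H$ contribute $O(1)=o(\Theta)$. On a side wall of $N_e$, the trace of $u$ differs from the cross-sectional means by at most $\int_{N_e}|\nabla u|$ in $L^1$. By the preceding estimates, these side walls also contribute at most $C_n\Theta$. So \eqref{eq:diamond} gives
\[
|DW|(H)\le(2C_pL\sqrt n+C_n)\Theta\le3C_pL\sqrt n\,\Theta
\]
for large $L$.

By Gagliardo's theorem, every $f\in L^1(\partial H)$ is the trace of a $W^{1,1}$ function on the interior of $H$ whose gradient has $L^1$-norm at most $2\|f\|_1$. To get this constant, split $f$ into countably many pieces compactly supported in the open sides, and use the half-plane construction \cite[Proposition 2.15]{Gi}. Adding such a function removes the jump of $W$ on $\partial H$. Lemma \ref{lem:smooth}, applied in the interior of $H$, then gives $U$.

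For the lower bound, fix a realization of $\xi$ and $0<\theta<\delta$. In each door $N_{vv'}$ with $\xi_v\ne\xi_{v'}$, take the cross-section at depth $\theta$. These crosscuts form the relative boundary of a set $E\subset\Omega$ with $\chi_E=\xi_v$ on $P_v$. With the boundary orientation, equally many begin and end on each component of $H$, as in the proof of Lemma \ref{lem:approx}. So they split into simple circuits.

By \eqref{eq:weightedcycle}, the circuits can be closed by curves in $H$ whose total length exceeds the integral of $g$ over the crosscuts by arbitrarily little. The sum of the winding numbers equals $\chi_E$ plus a constant in $\Omega$. Its variation across the straight walls of the zigzags is therefore at least $\frac12L\mathcal D(\xi)$, and so is the length of the closing curves. Averaging over $\theta$ and $\xi$, we get
\[
\frac{Ln}4\le\frac{2^{-n}}\delta\int_{\bigcup_eN_e}g\le\Theta^{-1}\|g\|_{L^q(Q\setminus H)}.\qedhere
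\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Dilation by a factor $a$ multiplies both bounds in Lemma \ref{lem:block} by $a^{2/q}$. For each $k\ge1$ take $n=16^k$, and dilate so that the extension constant in the lemma becomes $2^{-k}$. The lower bound for $g$ becomes $2^k/(4C_p')$. Since $\Theta\to\infty$ as $w\to0$, the dilated square $Q_k$ can be made as small as we please.

Place these squares disjointly in the punctured unit disk $\mathbb D\setminus\{0\}$, converging to the origin. Let $H_k\subset Q_k$ be the corresponding walls, and put
\[
\Omega=\mathbb D\setminus\Bigl(\{0\}\cup\bigcup_kH_k\Bigr).
\]
Extend $u\in L^{1,p}(\Omega)$ into each $H_k$. As $\sum_k2^{-k}=1$, this gives a bounded extension to $L^{1,1}(\mathbb D\setminus\{0\})=L^{1,1}(\mathbb D)$, and hence to $L^{1,1}(\R^2)$. On the other hand, a function satisfying \eqref{eq:weightedcycle} has $\|g\|_{L^q(\Omega)}\ge2^k/(4C_p')$ for every $k$.
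\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} H.-J. Bandelt, V. Chepoi and D. Eppstein, \emph{Ramified rectilinear polygons: coordinatization by dendrons}, Discrete Comput. Geom. 54 (2015).

\bibitem{BDP} P. Bonicatto, G. Del Nin and E. Pasqualetto, \emph{Decomposition of integral metric currents}, J. Funct. Anal. 282 (2022); arXiv:2104.07593.

\bibitem{BM} Yu. D. Burago and V. G. Maz'ya, \emph{Potential theory and function theory for irregular regions}, Consultants Bureau, 1969.

\bibitem{Bu} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966).

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{F} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GBR} M. Garc\'ia-Bravo and T. Rajala, \emph{Strong $BV$-extension and $W^{1,1}$-extension domains}, J. Funct. Anal. 283 (2022); arXiv:2105.05467.

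\bibitem{GBR2} M. Garc\'ia-Bravo and T. Rajala, \emph{Extension properties of planar subsets supporting a weak $(1,1)$-Poincar\'e inequality}, arXiv:2609.07790.

\bibitem{GH} F. W. Gehring and W. K. Hayman, \emph{An inequality in the theory of conformal mapping}, J. Math. Pures Appl. 41 (1962).

\bibitem{Gi} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{GNRS} A. Gupta, I. Newman, Y. Rabinovich and A. Sinclair, \emph{Cuts, trees and $\ell_1$-embeddings of graphs}, Combinatorica 24 (2004).

\bibitem{HKT} P. Haj{\l}asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008).

\bibitem{HK} D. A. Herron and P. Koskela, \emph{Uniform, Sobolev extension and quasiconformal circle domains}, J. Anal. Math. 57 (1991).

\bibitem{Ka} K. Kalmanson, \emph{Edgeconvex circuits and the traveling salesman problem}, Canad. J. Math. 27 (1975).

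\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KMS} P. Koskela, M. Miranda Jr. and N. Shanmugalingam, \emph{Geometric properties of planar $BV$-extension domains}, in: Around the research of Vladimir Maz'ya I, Springer, 2010.

\bibitem{KRZ} P. Koskela, T. Rajala and Y. R.-Y. Zhang, \emph{Planar $W^{1,1}$-extension domains}, arXiv:2512.09167.

\bibitem{MP} V. G. Maz'ya and S. V. Poborchi, \emph{Differentiable functions on bad domains}, World Scientific, 1997.

\bibitem{P} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{S} P. Shvartsman, \emph{Sobolev $W^1_p$-spaces on closed subsets of $\R^n$}, Adv. Math. 220 (2009).

\bibitem{ST} D. Stolyarov and A. Tyulenev, \emph{Catching jumps of metric-valued mappings with Lipschitz functions}, arXiv:2603.03869.

\end{thebibliography}

\end{document}
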